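\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\im}{im}

\title[The noncommutative Acyclicity Lemma]{A short proof of the noncommutative Peskine--Szpiro Acyclicity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

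\begin{document}

\begin{abstract}
Bath proved an analogue of the Peskine--Szpiro Acyclicity Lemma over Auslander regular rings. We prove it in a few lines, by shifting dimension twice in the second variable of $\Ext$. The argument uses neither Auslander's condition nor finite global dimension, and works over every left Noetherian ring. It also gives an acyclicity criterion for relative $\mathscr{D}_X$-modules without the use of characteristic varieties.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of Bath's noncommutative version of the following classical result.

\begin{lemma}[Peskine--Szpiro Acyclicity Lemma \cite{PS}] \label{lem-PS}
Over a commutative Noetherian local ring, let $0 \to M_m \to \cdots \to M_0$ be a complex of finitely generated modules with $\depth M_q \geq q$ for all $q$. If its highest nonzero homology module $H_i$ has $i>0$, then $H_i$ has positive depth.
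\end{lemma}

In Bath's version, the hypothesis concerns projective dimension and the conclusion concerns the grade $j(H_i)$, the least $k$ with $\Ext_A^k(H_i,A) \neq 0$.

\begin{lemma}[{Bath \cite[Lemmas 1.2 and 2.4]{Bath}}] \label{lem-Bath}
Over an Auslander regular ring $A$, let $0 \to M_m \to \cdots \to M_0$ be a complex of finitely generated left modules with $\pdim M_q \leq m-q$ for all $q$. If its highest nonzero homology module $H_i$ has $i>0$, then $j(H_i) \leq m-i < m$.
\end{lemma}

The proof in \cite{Bath}, the only earlier one we know, works with the contravariant functors $\Ext_A^t(-,A)$. It bounds the projective dimensions of the boundary modules, and uses Auslander's condition to show that $\Ext_A^t(\Ext_A^t(-,A),A)$ vanishes for $t>m-i$, first on the cycles in $M_i$ and then on $H_i$. It concludes with Bj\"ork's equality $j(\Ext_A^{j(M)}(M,A),A)=j(M)$, where the left side denotes the grade of the right $A$-module $\Ext_A^{j(M)}(M,A)$ \cite[A:IV, Proposition 2.2]{Bjork}. That equality comes from the biduality spectral sequence. The cases $i=m$ and $i=m-1$ are treated separately.

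We use the covariant functors $\Ext_A^t(H_i,-)$ instead, so that the homology module itself plays the role of the residue field in Lemma \ref{lem-PS}. The inclusion of $H_i$ into the cokernel of $M_{i+1} \to M_i$ is a nonzero homomorphism. Dimension shifting carries this nonvanishing up the complex, and then up a projective resolution, to a nonzero group $\Ext_A^t(H_i,A)$ with $t \leq m-i$. There are no double duals, spectral sequences or special cases. Of Auslander regularity we retain only that $A$ is left Noetherian.

Both shifts are classical in commutative algebra. The first is the argument of Peskine and Szpiro; see \cite{Iyengar} for its form in terms of the depth of complexes. The second is the standard proof that $\Ext^k(N,M)=0$ for $k<j(N)-\pdim M$, which belongs to Rees's theory of grade \cite{Rees}; see \cite[Theorem 16.9]{Matsumura}. Over noncommutative Noetherian rings, a related vanishing of $\Hom$ into injective modules of finite flat dimension appears in Huang's proofs of \cite[Proposition 3.2 and Theorem 3.6]{Huang}. Our contribution is the observation that the two shifts, with $H_i$ in the first variable, prove Lemma \ref{lem-Bath}.

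Section 2 contains the whole proof, in Proposition \ref{prop-shift} and Lemma \ref{lem-main}, followed by a comparison with the commutative lemma. Section 3 is a short application to relative $\mathscr{D}_X$-modules.

\section{The Lemma for Left Noetherian Rings}

Rings are associative and unital. Modules are left modules, and are not assumed to be finitely generated.

\begin{define}
The \emph{grade} of an $A$-module $N$ is
\[
j(N) = \inf\{k \geq 0 \mid \Ext_A^k(N,A) \neq 0\}.
\]
\end{define}

Our one tool is dimension shifting, in the following form.

\begin{proposition} \label{prop-shift}
Let $N$ be a module over a ring $A$, and let
\[
0 \to X_n \to \cdots \to X_0 \to C \to 0
\]
be an exact sequence of $A$-modules. If $\Ext_A^k(N,C) \neq 0$, then $\Ext_A^{k+r}(N,X_r) \neq 0$ for some $0 \leq r \leq n$.
\end{proposition}

\begin{proof}
Induct on $n$. If $n=0$, then $X_0 \simeq C$. If $n>0$, let $K = \ker(X_0 \to C)$. One of the outer terms of the exact sequence
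\[
\Ext_A^k(N,X_0) \to \Ext_A^k(N,C) \to \Ext_A^{k+1}(N,K)
\]
is nonzero. If it is the left one, take $r=0$. If it is the right one, apply the inductive hypothesis to $0 \to X_n \to \cdots \to X_1 \to K \to 0$ in degree $k+1$.
\end{proof}

\subsection{The Lemma}

Auslander regular rings are Noetherian by definition, so the last sentence of the next statement contains Lemma \ref{lem-Bath}.

\begin{lemma}[Noncommutative Acyclicity Lemma] \label{lem-main}
Let $A$ be a left Noetherian ring, and let $0 \to M_m \to \cdots \to M_0$ be a complex of $A$-modules with $\pdim M_q \leq m-q$ for all $q$. Let $H_i$ be its highest nonzero homology module. Then $j(N) \leq m-i$ for every nonzero finitely generated submodule $N \subseteq H_i$. In particular, if $M_i$ is finitely generated, then $j(H_i) \leq m-i$.
\end{lemma}

\begin{proof}
Put $C = M_i/\im(M_{i+1} \to M_i)$, where $M_{m+1}=0$. Since $0 \neq N \subseteq H_i \subseteq C$, we have $\Hom_A(N,C) \neq 0$. By the choice of $i$, the sequence
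\[
0 \to M_m \to \cdots \to M_i \to C \to 0
\]
is exact. So Proposition \ref{prop-shift}, with $k=0$, gives an index $i \leq q \leq m$ such that
\begin{equation} \label{eqn-first}
\Ext_A^{q-i}(N,M_q) \neq 0.
\end{equation}
Now apply Proposition \ref{prop-shift}, with $k=q-i$, to a projective resolution
\[
0 \to P_{m-q} \to \cdots \to P_0 \to M_q \to 0.
\]
It gives an index $0 \leq r \leq m-q$ such that
\[
\Ext_A^t(N,P_r) \neq 0, \qquad \text{where } t = q-i+r \leq m-i.
\]
The module $P_r$ is a summand of a direct sum of copies of $A$. The functor $\Ext_A^t(N,-)$ commutes with direct sums, because $N$ has a resolution by finitely generated free modules. Hence $\Ext_A^t(N,A) \neq 0$, and $j(N) \leq m-i$.

If $M_i$ is finitely generated, then so is $H_i$, and we may take $N=H_i$.
\end{proof}

\begin{remark} \text{ }
\begin{enumerate}[label=(\alph*)]
\item The Noetherian hypothesis serves only to pass from $P_r$ to $A$ and to make $H_i$ finitely generated. Suppose that each $M_q$ has a resolution of length at most $m-q$ by finitely generated projectives. Then only finite direct sums occur, and the same proof with $N=H_i$ gives $j(H_i) \leq m-i$ over an arbitrary ring.
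\item The bound is attained for all $i \leq m$. Take $A = \mathbb{C}[x_1,\dots,x_{m-i}]$, let $M_i = A/(x_1,\dots,x_{m-i})$, and let all other terms be zero. The Koszul resolution shows that $\pdim M_i = j(M_i) = m-i$.
\end{enumerate}
\end{remark}

\subsection{Comparison with the commutative lemma}

The proof of \eqref{eqn-first} makes no use of projective dimension, and it already yields Lemma \ref{lem-PS}. Indeed, if $H_i$ had depth zero in that setting, we could take $N$ to be the residue field. Then \eqref{eqn-first} would give $\depth M_q \leq q-i < q$, contrary to hypothesis.

To compare the conclusions of the two lemmas, we recall a standard formula. Let $B$ be a regular ring of dimension $n$ that is either local or a finitely generated $\mathbb{C}$-algebra and a domain. Then
\begin{equation} \label{eqn-grade-dim}
j(B/I) + \dim B/I = n \qquad \text{for every proper ideal } I \subset B;
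\end{equation}
see \cite[Theorem 1.2.5 and Corollary 2.1.4]{BH} and \cite[Corollary 13.4]{Eisenbud}.

Suppose that $A$ is commutative regular local of dimension $m$, that the $M_q$ are finitely generated, and that $i>0$. As Bath discusses in \cite[\S 2.2]{Bath}, the two lemmas then have the same hypotheses but different conclusions: $\depth H_i \geq 1$ and $\dim H_i \geq i$. Lemma \ref{lem-main} gives both. Applied to $N \simeq A/\mathfrak{p}$ and combined with \eqref{eqn-grade-dim}, it shows that $\dim A/\mathfrak{p} \geq i$ for every associated prime $\mathfrak{p}$ of $H_i$. In particular, the maximal ideal is not associated to $H_i$.

\section{An Application to Relative $\mathscr{D}_X$-modules}

Bath derives geometric acyclicity criteria from Lemma \ref{lem-Bath} by estimating the dimensions of characteristic varieties \cite[Lemmas 3.4 and 3.6]{Bath}. Since Lemma \ref{lem-main} allows modules that are not finitely generated, we can apply it directly over the ring of functions.

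Let $\mathscr{O} \subseteq \mathscr{D}$ be the rings of functions and of differential operators, either on a smooth irreducible affine complex variety $X$, or at a point of a complex manifold $X$. Put $n = \dim X$ and $\mathscr{A}_R = \mathscr{D} \otimes_{\mathbb{C}} R$, where $R$ is any $\mathbb{C}$-algebra. In both cases we take supports in $\Spec \mathscr{O}$. (The analytic criterion in \cite{Bath} is instead phrased in terms of nearby points.)

\begin{lemma}
Let $0 \to M_n \to \cdots \to M_0$ be a complex of $\mathscr{A}_R$-modules with $\pdim_{\mathscr{A}_R} M_q \leq n-q$ for all $q$. If $\dim \Supp_{\mathscr{O}} H_i \leq i-1$ for all $i>0$, then $H_i=0$ for all $i>0$.
\end{lemma}

\begin{proof}
The order filtration of $\mathscr{D}$ has the projective $\mathscr{O}$-modules $\Sym^k_{\mathscr{O}} \Der_{\mathbb{C}}(\mathscr{O})$ as its successive quotients. Hence $\mathscr{D}$ and $\mathscr{A}_R$ are projective left $\mathscr{O}$-modules, and so $\pdim_{\mathscr{O}} M_q \leq n-q$.

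Suppose that the highest nonzero homology module $H_i$ has $i>0$. Choose a nonzero cyclic $\mathscr{O}$-submodule $\mathscr{O}/I \hookrightarrow H_i$. Lemma \ref{lem-main} over $\mathscr{O}$ gives $j(\mathscr{O}/I) \leq n-i$, so $\dim \mathscr{O}/I \geq i$ by \eqref{eqn-grade-dim}. This is impossible, since $\Supp_{\mathscr{O}} \mathscr{O}/I \subseteq \Supp_{\mathscr{O}} H_i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bath}
D.~Bath, \emph{A noncommutative analogue of the Peskine--Szpiro Acyclicity Lemma}, Ann. Inst. Fourier (Grenoble), published online 2026, doi:10.5802/aif.3790. Our references are to the version arXiv:2109.14223.

\bibitem{Bjork}
J.-E.~Bj\"ork, \emph{Analytic $\mathscr{D}$-modules and applications}, Kluwer, Dordrecht, 1993.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

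\bibitem{Huang}
Z.~Huang, \emph{On the grade of modules over Noetherian rings}, arXiv:math/0409163.

\bibitem{Iyengar}
S.~Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{Rees}
D.~Rees, \emph{The grade of an ideal or module}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 28--42.

\end{thebibliography}

\end{document}
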